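\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\lo}[1]{\mathbf{#1}}
\newcommand{\K}{\lo{K}}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\Log}{\mathsf{Log}\,}
\newcommand{\x}{\!\times\!}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\good}{\mathsf{good}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title{Higher-Dimensional Products of Modal Logics\\
with and without the Finite Model Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Products of three or more modal logics are usually undecidable, but they may still have the finite model property (fmp): $\K^n$ has it, while $\lo{S5}^n$ does not.
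We determine which of these products have the fmp, when each factor is either pretransitive or belongs to the modal cube, and three of the factors have infinitely branching frames.
In particular, a product of at least three non-tabular Kripke complete transitive logics has the fmp if and only if it is locally tabular. The same holds for canonical pretransitive logics.
A product of at least three logics from the modal cube has the fmp if and only if no factor is $\lo{K4}$, $\lo{D4}$ or $\lo{S4}$, and at most one factor is different from $\K$, $\lo D$ and $\lo T$.
So $\K\x\K\x\lo{K4}$ and $\K\x\lo{S5}\x\lo{S5}$ lack the fmp, although the product of any two of their factors has it.
\end{abstract}

\section{Introduction}\label{intro}

A normal modal logic has the \emph{finite model property} (\emph{fmp}) if it is determined by its finite frames. It is \emph{locally tabular} if any finite set of variables gives only finitely many pairwise non-equivalent formulas. Local tabularity implies the fmp, and is normally a much stronger property. Above $\lo{K4}$ it amounts to a finite bound on the depth of frames \cite{Seg71,Mak75}. Thus none of $\lo{K4}$, $\lo{S4}$, $\lo{S4.3}$ and $\lo{GL}$ is locally tabular, while all of them have the fmp.

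Our subject is the fmp of \emph{product logics}. The product $L_0\x\cdots\x L_{n-1}$ is the logic of all Cartesian products of frames for the $L_i$, where the modalities of $L_i$ move along the $i$th coordinate. Such logics describe several interacting domains, and they include finite variable fragments of classical and modal predicate logics; see \cite{GS98,GKWZ03}. Deciding which products have the fmp is a basic problem of the area. Its difficulty is that a product logic has many frames that are not products, and in dimensions above two there is no effective description even of the finite ones. The following is known.

(I) Many two-dimensional products have the fmp, among them $\K\x\K$, $\K\x\lo{K4}$, $\K\x\lo{S5}$, $\lo{K4}\x\lo{S5}$ and $\lo{S5}\x\lo{S5}$ \cite{GS98,Sh05}. Gagarin \cite{Gag} classifies the products of two Horn logics with respect to the fmp.

(II) The product of two transitive logics of infinite depth lacks the fmp \cite{GKWZ05}. So do many products with one weakly connected factor, such as $\lo{S4.3}\x\lo{S5}$ \cite{Ku17}. These failures persist when more factors are added.

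(III) For $n\geq 3$, every logic between $\K^n$ and $\lo{S5}^n$ is undecidable, is not finitely axiomatisable, and is not determined by finite product frames. It is also undecidable whether a finite frame validates it \cite{HHK02}. Nevertheless, $\K^n$ has the fmp \cite{GS98}.

(IV) Kurucz \cite{Ku02} shows that $\lo{S5}^n$ lacks the fmp for $n\geq 3$. See \cite[Ch.~8]{GKWZ03} for related results on products between $\lo{K4}^n$ and $\lo{S5}^n$.

(V) Shehtman \cite{Sh14} obtains locally tabular products from factors of finite depth. Shapirovsky and Sliusarev \cite{SS} give criteria for the local tabularity of a product of two logics, one of them in terms of the size of clusters.

\medskip
These results leave a wide gap between $\K^n$ and the products of transitive logics. They do not decide the fmp of $\K\x\K\x\lo{K4}$, $\K\x\lo{S5}\x\lo{S5}$ or $\lo{KB}^3$, and we are not aware of any general criterion in dimensions above two.

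Here we give such a criterion. It applies whenever three factors have infinitely branching frames, and each factor is either one of the fifteen logics of the modal cube or an arbitrary Kripke complete pretransitive logic. The latter may have several modalities, and need not be finitely axiomatisable or have the fmp. For transitive factors, and for canonical pretransitive ones, the outcome is that \emph{from dimension three on, the fmp coincides with local tabularity}. By (I), this is false in dimension two.

Section~\ref{defs} fixes the notation and gives a test for the failure of the fmp. Section~\ref{results} states the theorems, and Section~\ref{proofs} contains their proofs. In Section~\ref{disc} we examine the hypotheses and list some questions.

\section{Multimodal logics and their products}\label{defs}

We use the standard terminology of \cite{CZ}. Logics are normal and have finitely many modal operators. All factors of products are assumed to be consistent and Kripke complete. The logic determined by a class $\mathcal C$ of frames is denoted by $\Log\mathcal C$. A logic is \emph{tabular} if it is determined by one finite frame. The \emph{modal cube} consists of the fifteen unimodal logics obtained from $\K$ by adding some of the axioms of seriality, reflexivity, symmetry, transitivity and Euclideanness.

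Given a frame $\F=(W,(R_a)_{a\in A})$, we write $R$ for the union of the $R_a$. Similarly, $\Diamond\varphi$ stands for $\bigvee_{a}\Diamond_a\varphi$, and $\Box$ is its dual. We put $R^{\leq m}=\bigcup_{0\leq j\leq m}R^j$, and use $\Diamond^{\leq m}$ and $\Box^{\leq m}$ for the corresponding modalities. The reflexive and transitive closure of $R$ is $R^*$. A point $r$ is a \emph{root} if $R^*(r)=W$, and the \emph{clusters} are the classes of $R^*\cap(R^*)^{-1}$. A \emph{chain of length} $l$ is a sequence $w_1,\dots,w_l$ of distinct points with $w_jR^*w_{j+1}$ for $1\leq j<l$. So a chain may run inside a cluster. Every subsequence of a chain is a chain.

A logic is \emph{pretransitive} if it contains $\Diamond^{m+1}p\to\Diamond^{\leq m}p$ for some $m$. Its frames then satisfy $R^*=R^{\leq m}$, and we write $\Diamond^*$ and $\Box^*$ for $\Diamond^{\leq m}$ and $\Box^{\leq m}$. Examples are the extensions of $\lo{K4}$ and of $\lo{K5}$, the logic $\lo{Diff}$ of inequality, and all logics with a universal modality. The only logics of the modal cube that are not pretransitive are
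\begin{equation}\label{six}
\K,\quad\lo D,\quad\lo T,\qquad\lo{KB},\quad\lo{KDB},\quad\lo{KTB}.
\end{equation}

Let $\F_0,\dots,\F_{n-1}$ be frames in disjoint signatures, with domains $W_i$. Their \emph{product} has domain $W_0\x\cdots\x W_{n-1}$. Each relation of $\F_i$ acts on the $i$th coordinate and leaves the other coordinates fixed. We write $R_i$, $\Diamond_i$ and $\Box_i$ for the $R$, $\Diamond$ and $\Box$ of the $i$th factor. The \emph{product logic} is
\[
L_0\x\cdots\x L_{n-1}=\Log\{\F_0\x\cdots\x\F_{n-1}:\ \F_i\text{ is a frame for }L_i\text{ for all }i<n\}.
\]
The subframe generated by a point of a product frame is the product of the subframes generated by its coordinates. So it is enough to consider rooted $\F_i$.

We need two descriptions of local tabularity. The $k$-\emph{theory} of a point in a model is the set of formulas in $p_1,\dots,p_k$ that are true at it. A $k$-\emph{term} is a formula built from $p_1,\dots,p_k$ and $\bot$ by $\neg$, $\land$ and the $\Diamond_a$. Its \emph{height} is the height of its parse tree, so there are finitely many $k$-terms of each height. For a $k$-tuple $\bar G$ of subsets of a frame, let $\dia{\bar G}$ be the set of truth sets of $k$-terms when the variables are evaluated as $\bar G$. This is the modal algebra generated by $\bar G$. The following are equivalent:
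\begin{itemize}
\item $\Log\mathcal C$ is locally tabular;
\item for every $k$, the points of models over $\mathcal C$ have finitely many $k$-theories altogether;
\item for every $k$, there is a finite bound on $|\dia{\bar G}|$, for all $k$-tuples $\bar G$ over frames in $\mathcal C$.
\end{itemize}
The last condition is Malcev's criterion for local finiteness \cite{Mal}.

We can list $\dia{\bar G}$ without repetitions as a finite or infinite sequence $A_0,A_1,\dots$, in the order of the least height of a defining term. We call this a \emph{standard list}. Each entry is empty, or belongs to $\bar G$, or results from earlier entries by one operation. Hence $A_i$ is defined by a term of height at most $i$.

A formula that forces product frames to be infinite may still be satisfiable in a finite frame for the product logic. The next lemma says what is needed in addition.

\begin{lemma}\label{l:test}
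Let $\varphi$ be satisfiable in a class $\mathcal C$ of frames, and let $d<\omega$. Suppose that for every $N$ there is a finite set $\Gamma_N$ of formulas with the following property. Whenever $\varphi$ is true at a point $r$ of a model over $\mathcal C$, there are $N$ formulas in $\Gamma_N$ whose truth sets have pairwise distinct intersections with $R^{\leq d}(r)$. Then $\Log\mathcal C$ lacks the fmp.
\end{lemma}

\begin{proof}
For every $N$, the formula
\[
\varphi\to\bigvee_{\gamma_1,\dots,\gamma_N\in\Gamma_N}\ \bigwedge_{i<j}\Diamond^{\leq d}\neg(\gamma_i\leftrightarrow\gamma_j)
\]
belongs to $\Log\mathcal C$. So if $\varphi$ is satisfied in any frame for $\Log\mathcal C$, then this frame has at least $N$ subsets for every $N$. On the other hand, $\neg\varphi\notin\Log\mathcal C$.
\end{proof}

\section{Results}\label{results}

Three properties of the factors are relevant. We call a logic $L$
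\begin{itemize}
\item \emph{wide}, if some frame for $L$ has a point with infinitely many $R$-successors;
\item \emph{long}, if $L$ is one of $\lo{KB}$, $\lo{KDB}$, $\lo{KTB}$, or $L$ is pretransitive and has a rooted frame with chains of every finite length;
\item \emph{wild}, if $L$ is pretransitive and has a rooted frame $\F$ such that $\Log\F$ is not locally tabular.
\end{itemize}
A pretransitive logic is wide exactly when it has an infinite rooted frame. So long logics are wide. By Lemma~\ref{l:lt} below, wild logics are long. For example, $\K$ is wide but not long, $\lo{S5}$ is long but not wild, and $\lo{K4}$ is wild.

In the first two theorems the factors are subject only to the stated conditions, and their order is of course immaterial.

\begin{theorem}\label{t:wild}
Let $n\geq 3$. If $L_0$ and $L_1$ are wide and $L_2$ is wild, then $L_0\x\cdots\x L_{n-1}$ lacks the finite model property.
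\end{theorem}

A transitive logic having $(\omega+1,>)$ or $(\omega+1,\geq)$ as a frame is wild, because these frames are of infinite depth. This gives the following examples.

\begin{corollary}
If $L$ is one of $\lo{K4}$, $\lo{S4}$, $\lo{GL}$ and $\lo{Grz}$, then $\K\x\K\x L$ lacks the fmp.
\end{corollary}

The second obstruction can occur when no factor is wild.

\begin{theorem}\label{t:long}
Let $n\geq 3$. If $L_0$ is wide and $L_1$, $L_2$ are long, then $L_0\x\cdots\x L_{n-1}$ lacks the finite model property.
\end{theorem}

\begin{corollary}
The logics $\K\x\lo{S5}\x\lo{S5}$, $\K\x\lo{KB}\x\lo{KB}$ and $\lo{KTB}^3$ lack the fmp.
\end{corollary}

Our main theorem says that there are no other obstructions.

\begin{theorem}\label{t:main}
Suppose that each of $L_0,\dots,L_{n-1}$ is pretransitive or is one of the logics \eqref{six}, and that at least three of them are wide. Then $L_0\x\cdots\x L_{n-1}$ has the finite model property if and only if no factor is wild and at most one factor is long.
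\end{theorem}

Every logic of the modal cube has the frame $(\omega,\omega\x\omega)$. So all of them are wide, and all but $\K$, $\lo D$ and $\lo T$ are long. The three logics $\lo{K4}$, $\lo{D4}$ and $\lo{S4}$ are wild. The other six pretransitive ones extend $\lo{K5}$. They are locally tabular \cite{NT85}, and hence not wild.

\begin{corollary}
A product of three or more logics from the modal cube has the fmp if and only if none of its factors is $\lo{K4}$, $\lo{D4}$ or $\lo{S4}$, and at most one of them lies outside $\{\K,\lo D,\lo T\}$.
\end{corollary}

For two large classes of factors, the criterion takes a simpler form. We say that a logic has \emph{bounded chains} if there is a common finite bound on the length of chains in its frames.

\begin{theorem}\label{t:lt}
Suppose that each of $L_0,\dots,L_{n-1}$ is either a Kripke complete extension of $\lo{K4}$, or a canonical pretransitive logic. If at least three of them are not tabular, then the following are equivalent:
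\begin{itemize}
\item[{\rm(i)}] $L_0\x\cdots\x L_{n-1}$ has the finite model property;
\item[{\rm(ii)}] $L_0\x\cdots\x L_{n-1}$ is locally tabular;
\item[{\rm(iii)}] all factors are locally tabular, and all but at most one have bounded chains.
\end{itemize}
\end{theorem}

\begin{corollary}
A product of three or more non-tabular Kripke complete extensions of $\lo{K4}$ has the fmp if and only if all factors are of finite depth, and at most one of them has frames with arbitrarily large clusters.
\end{corollary}

\section{Proofs}\label{proofs}

In Theorems~\ref{t:wild} and~\ref{t:long} we may assume that $n=3$. Indeed, a formula in the language of the first three factors is valid in the $n$-dimensional product logic if and only if it is valid in the three-dimensional one. Also, the reduct of a finite frame for the former is a finite frame for the latter.

Both proofs use the successors of a point as the range of a quantifier, as is done in \cite{HHK02}.

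\begin{proof}[Proof of Theorem~\ref{t:wild}]
Let $\F_2$ be a rooted frame for $L_2$ whose logic is not locally tabular. Then $\F_2$ is infinite. By Malcev's criterion, there is $k\geq1$ such that the algebras $\dia{\bar G}$, for $k$-tuples $\bar G$ over $\F_2$, have no finite bound on their size. We will use the first two dimensions to store standard lists of such algebras, one entry at a time.

Let $\G$ be any rooted frame for $L_2$, with domain $V$. A \emph{record} over $\G$ is a tuple
\[
\rho=(\bar G_\rho,A_\rho,B_\rho,C_\rho,I_\rho,J_\rho)
\]
of $k+5$ subsets of $V$, where $\bar G_\rho$ is a $k$-tuple. The set $A_\rho$ is meant to be an entry of the list for $\bar G_\rho$, computed from $B_\rho$ and $C_\rho$. The sets $I_\rho$ and $J_\rho$ serve as names for its position and for the next position. A set of records is \emph{correct} if the following hold, with $\rho$ and $\sigma$ ranging over its members:
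\begin{itemize}
\item[(r1)] There is $\rho$ with $I_\rho=\emptyset$.
\item[(r2)] For all $\rho,\sigma$ we have $I_\rho\subsetneq J_\rho$, and either $I_\sigma\subseteq I_\rho$ or $J_\rho\subseteq I_\sigma$.
\item[(r3)] For every $\rho$ there is $\sigma$ with $I_\sigma=J_\rho$.
\item[(r4)] For every $\rho$ with $I_\rho\neq\emptyset$ there is $\sigma$ with $\bar G_\sigma=\bar G_\rho$ and $J_\sigma=I_\rho$.
\item[(r5)] For all $\rho,\sigma$, if $\bar G_\sigma=\bar G_\rho$ and $A_\sigma=A_\rho$, then $I_\sigma=I_\rho$.
\item[(r6)] For every $\rho$, the set $A_\rho$ belongs to $\bar G_\rho$, or equals $V\setminus B_\rho$, $B_\rho\cap C_\rho$, or $\Diamond_aB_\rho$ for some modality $\Diamond_a$ of $L_2$.
\item[(r7)] For every $\rho$ with $B_\rho\neq\emptyset$ there is $\sigma$ with $\bar G_\sigma=\bar G_\rho$, $I_\sigma\subsetneq I_\rho$ and $A_\sigma=B_\rho$. The same holds with $C_\rho$ in place of $B_\rho$.
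\end{itemize}

\begin{claim}\label{c:exists}
There is a countable correct set of records over $\F_2$.
\end{claim}

\begin{proof}
Fix subsets $\emptyset=E_0\subsetneq E_1\subsetneq\cdots$ of $\F_2$. Choose countably many $k$-tuples $\bar G$ such that the sizes of the algebras $\dia{\bar G}$ have no finite bound, and fix one standard list for each of them. For every entry $A_i$ of the list for $\bar G$, take the record
\[
(\bar G,A_i,B,C,E_i,E_{i+1}).
\]
Here $B$ and $C$ are the earlier entries from which $A_i$ is computed, and an operand that is not needed is taken to be $\emptyset$. Then (r3) holds because the lists have unbounded length, and (r5) holds because they have no repetitions. The other conditions are immediate.
\end{proof}

\begin{claim}\label{c:many}
For every $N\geq 1$, any correct set contains a record $\rho$ such that the $k$-terms of height at most $N$ take at least $N$ different values at $\bar G_\rho$.
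\end{claim}

\begin{proof}
By (r2), the sets $I_\rho$ are linearly ordered by inclusion. By (r2) and (r3), $J_\rho$ is the immediate successor of $I_\rho$ in this order. So by (r1), the order has an initial segment $\emptyset=E_0\subsetneq E_1\subsetneq\cdots$ of type $\omega$, and $I_\rho=E_i$ if and only if $J_\rho=E_{i+1}$.

Induction on $i$, using (r6) and (r7), shows that if $I_\sigma=E_i$, then $A_\sigma$ is the value at $\bar G_\sigma$ of a term of height at most $i+1$. Now take $\rho$ with $I_\rho=E_{N-1}$. By (r4), for each $i<N$ there is $\sigma_i$ with $\bar G_{\sigma_i}=\bar G_\rho$ and $I_{\sigma_i}=E_i$. The $N$ sets $A_{\sigma_i}$ are distinct by (r5).
\end{proof}

Next we express correctness by a modal formula. Conditions (r1)--(r7) form a finite list of statements of the forms
\[
\exists\rho\;\theta(\rho),\qquad\forall\rho\,\forall\sigma\;\theta(\rho,\sigma),\qquad\forall\rho\,\exists\sigma\;\theta(\rho,\sigma),
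\]
where $\theta$ is a Boolean combination of equations between modal terms in the components of $\rho$ and $\sigma$. Take variables $\bar p=p_1,\dots,p_{k+5}$ and $\bar q=q_1,\dots,q_{k+5}$. Let $\widehat\theta$ result from $\theta$ by writing $\bar p$ for $\rho$ and $\bar q$ for $\sigma$, and replacing each equation $t=t'$ by $\Box_2^*(t\leftrightarrow t')$. In a model over $\G$ where $\bar p$ and $\bar q$ are evaluated as $\rho$ and $\sigma$, the formula $\widehat\theta$ is true at the root exactly when $\theta(\rho,\sigma)$ holds.

Let $\varphi$ be the conjunction of
\begin{align}
&\Box_0\Box_2^*\bigwedge\nolimits_j\bigl((p_j\to\Box_1p_j)\land(\neg p_j\to\Box_1\neg p_j)\bigr),\label{rows}\\
&\Box_1\Box_2^*\bigwedge\nolimits_j\bigl((q_j\to\Box_0q_j)\land(\neg q_j\to\Box_0\neg q_j)\bigr),\label{cols}\\
&\Box_0\Diamond_1\Box_2^*\bigwedge\nolimits_j(p_j\leftrightarrow q_j)\ \land\ \Box_1\Diamond_0\Box_2^*\bigwedge\nolimits_j(p_j\leftrightarrow q_j),\label{copy}
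\end{align}
and of the formulas $\Diamond_0\widehat\theta$, $\Box_0\Box_1\widehat\theta$ and $\Box_0\Diamond_1\widehat\theta$, for the statements of the first, second and third form, respectively.

\begin{lemma}\label{l:satwild}
$\varphi$ is satisfiable in a product of frames for $L_0$, $L_1$ and $L_2$.
\end{lemma}

\begin{proof}
Take frames $\F_0$ for $L_0$ and $\F_1$ for $L_1$, with points $x_0$ and $y_0$ having infinitely many successors. Let $\mathcal R$ be the set given by Claim~\ref{c:exists}. Choose maps $x\mapsto\rho_x$ and $y\mapsto\sigma_y$ from $W_0$ and $W_1$ to $\mathcal R$ that send both $R_0(x_0)$ and $R_1(y_0)$ onto $\mathcal R$. Make $p_j$ true at $(x,y,w)$ when $w$ belongs to the $j$th component of $\rho_x$, and $q_j$ true when $w$ belongs to the $j$th component of $\sigma_y$. Then $\varphi$ is true at $(x_0,y_0,w_0)$, where $w_0$ is a root of $\F_2$.
\end{proof}

\begin{lemma}\label{l:infwild}
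Suppose that $\varphi$ is true at a point $(x_0,y_0,w_0)$ of a model over any product of frames for $L_0$, $L_1$ and $L_2$. Then for every $N\geq1$ there are $N$ terms in $p_1,\dots,p_k$, of height at most $N$ and in the language of $L_2$, that define distinct subsets of $R_0(x_0)\x\{y_0\}\x R_2^*(w_0)$.
\end{lemma}

\begin{proof}
Let $\G$ be the subframe of the third factor generated by $w_0$, and let $V$ be its domain. For $x\in R_0(x_0)$, the truth sets of $\bar p$ on $\{x\}\x\{y_0\}\x V$ form a record $\rho_x$ over $\G$. For $y\in R_1(y_0)$, the truth sets of $\bar q$ on $\{x_0\}\x\{y\}\x V$ form a record $\sigma_y$. By \eqref{rows} and \eqref{cols}, the variables $\bar p$ and $\bar q$ are evaluated on $\{x\}\x\{y\}\x V$ as $\rho_x$ and $\sigma_y$. So by \eqref{copy},
\[
\{\rho_x:x\in R_0(x_0)\}=\{\sigma_y:y\in R_1(y_0)\}.
\]
The remaining conjuncts of $\varphi$ say that this set is correct. Now apply Claim~\ref{c:many}.
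\end{proof}

As $L_2$ is pretransitive, the points mentioned in Lemma~\ref{l:infwild} lie within a fixed distance from $(x_0,y_0,w_0)$. Lemmas~\ref{l:satwild} and~\ref{l:infwild} therefore verify the hypotheses of Lemma~\ref{l:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:long}]
This time the names of numbers are subsets of the wide factor, and they are attached to the points of the two long factors. We generate a zigzag in the plane of these two factors, and separate its points by inductively defined rank formulas. This method is used in two dimensions in \cite{GKWZ05,Ku17}. An extra difficulty arises with symmetric factors, where a formula controls only a bounded part of the model. We overcome it by showing that the ranks computed in overlapping parts agree.

For $i=1,2$, call the direction $i$ \emph{symmetric} if $L_i$ is $\lo{KB}$, $\lo{KDB}$ or $\lo{KTB}$, and \emph{pretransitive} otherwise. Put $S_i=R_i$ in the first case and $S_i=R_i^*$ in the second. So $S_i$ is a symmetric relation or a preorder, respectively. Let $\dia i$ and $[i]$ be the modalities of $S_i$.

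We use four variables $p,p',q,q'$. Write $\alpha\approx\beta$ for $\Box_0(\alpha\leftrightarrow\beta)$, and put
\[
\zero=\Box_0\neg p,\qquad\same=(p\approx q)\land(p'\approx q'),\qquad\nxt=(p'\approx q).
\]
Let $\gamma_1=\same$ if direction $1$ is pretransitive, and $\gamma_2=\nxt$ if direction $2$ is pretransitive. For a symmetric direction $i$, let $\gamma_i=\top$. Let $\psi$ be the conjunction of
\begin{align}
&\Box_0\bigwedge\nolimits_{v\in\{p,p'\}}\bigl((v\to[2]v)\land(\neg v\to[2]\neg v)\bigr),\label{invp}\\
&\Box_0\bigwedge\nolimits_{v\in\{q,q'\}}\bigl((v\to[1]v)\land(\neg v\to[1]\neg v)\bigr),\label{invq}\\
&\Diamond_0p'\land\bigl((p'\approx q')\to(p\approx q)\bigr),\label{inj}\\
&\gamma_1\land\Diamond_0q\to\dia1\nxt,\label{down1}\\
&\gamma_2\to\dia2\same.\label{down2}
\end{align}
Put $\good=[1]^{\leq5}[2]^{\leq5}\psi$, and let $\varphi$ be the conjunction of $\good$ and
\begin{equation}\label{up}
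\dia1\dia2(\same\land\zero)\ \land\ [1]\dia2\nxt\ \land\ [2]\dia1\same.
\end{equation}

\begin{lemma}\label{l:satlong}
$\varphi$ is satisfiable in a product of frames for $L_0$, $L_1$ and $L_2$.
\end{lemma}

\begin{proof}
Take a frame for $L_0$ in which a point $x_0$ has infinitely many successors, and fix sets $\emptyset=E_0\subsetneq E_1\subsetneq\cdots\subseteq R_0(x_0)$.

For $i=1,2$ we choose a frame for $L_i$ with a root $r_i$, and a map $\nu_i$ from its domain onto $\omega$. If direction $i$ is symmetric, take $(\omega,\omega\x\omega)$ and the identity map. Otherwise, take a rooted frame with chains of every finite length. It contains pairwise disjoint chains of lengths $1,2,3,\dots$. Give the points of the chain of length $l$ the values $l-1,\dots,1,0$, in this order, and give all other points the value $0$. In both cases $r_i$ has $S_i$-successors of all values, and a point of value $l+1$ has an $S_i$-successor of value $l$.

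Make $p$, $p'$, $q$, $q'$ true at $(x,y,z)$ when $x$ belongs to $E_{\nu_1(y)}$, $E_{\nu_1(y)+1}$, $E_{\nu_2(z)}$, $E_{\nu_2(z)+1}$, respectively. At a point $(x_0,y,z)$, the formulas $\zero$, $\same$ and $\nxt$ then say that
\[
\nu_1(y)=0,\qquad\nu_1(y)=\nu_2(z),\qquad\nu_1(y)+1=\nu_2(z),
\]
and $\Diamond_0q$ says that $\nu_2(z)>0$. It follows that $\psi$ is true at all these points, and \eqref{up} is true at $(x_0,r_1,r_2)$.
\end{proof}

Let $\near$ be the formula $\good$ prefixed by $\Diamond_i$ for each symmetric direction $i$. The rank formulas are
\begin{align*}
\chi_0&=\near\land\same\land\zero,\\
\chi_{l+1}&=\near\land\same\land\dia1\dia1\bigl(\nxt\land\dia2\dia2\chi_l\bigr).
\end{align*}

\begin{lemma}\label{l:inflong}
Suppose that $\varphi$ is true at a point $(x_0,r_1,r_2)$ of a model over any product of frames for $L_0$, $L_1$ and $L_2$. Then for every $l<\omega$, some point of $\{x_0\}\x S_1(r_1)\x S_2(r_2)$ satisfies $\chi_l$ and no $\chi_j$ with $j\neq l$.
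\end{lemma}

\begin{proof}
We work with the points whose first coordinate is $x_0$, and write them as pairs $(y,z)$. For $u=(y,z)$, let
\[
P(u)=\{x\in R_0(x_0):p\text{ is true at }(x,y,z)\}.
\]
Define $P'(u)$, $Q(u)$ and $Q'(u)$ in the same way from $p'$, $q$ and $q'$. Call $u$ \emph{diagonal} if it satisfies $\same$, and \emph{good} if it satisfies $\good$. The \emph{zone} and the \emph{box} of a point $g=(g_1,g_2)$ are
\[
Z(g)=S_1(g_1)\x S_2(g_2),\qquad B(g)=S_1^{\leq5}(g_1)\x S_2^{\leq5}(g_2).
\]
If $g$ is good, then $\psi$ holds throughout $B(g)$. By \eqref{invp} and \eqref{invq}, on $B(g)$ the sets $P$ and $P'$ depend only on $y$, while $Q$ and $Q'$ depend only on $z$. We use this repeatedly below.

\begin{claim}\label{c:near}
{\rm(a)} If $g$ is good, then every $u\in Z(g)$ satisfies $\near$.
{\rm(b)} If $v$ satisfies $\near$, then there is a good $g'$ with $v\in Z(g')$ and $g'\in Z(v)$.
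\end{claim}

\begin{proof}
(a) Let $g'$ agree with $g$ in the symmetric directions and with $u$ in the pretransitive ones. Then $B(g')\subseteq B(g)$, so $g'$ is good. By symmetry, $g'$ witnesses $\near$ at $u$.

(b) Take a witness $g'$ for $\near$ at $v$. In each direction, the coordinates of $v$ and $g'$ are either related by a symmetric $S_i$, or equal with $S_i$ reflexive.
\end{proof}

A \emph{ladder of height $l$ for $u$} is a sequence $u_0,\dots,u_l=u$ of diagonal points such that $P(u_0)=\emptyset$ and $P(u_{j+1})=P'(u_j)$ for all $j<l$.

\begin{claim}\label{c:unique}
Let $g$ be good, and let $u,v\in B(g)$ be diagonal.
{\rm(a)} If $P'(u)=P'(v)$, then $P(u)=P(v)$.
{\rm(b)} If $P(u)=P(v)$, then any two ladders in $B(g)$ for $u$ and for $v$ have the same height.
\end{claim}

\begin{proof}
(a) Let $t\in B(g)$ have the first coordinate of $u$ and the second coordinate of $v$. Then
\[
P'(t)=P'(u)=P'(v)=Q'(v)=Q'(t).
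\]
So \eqref{inj} gives $P(t)=Q(t)$, and hence $P(u)=Q(v)=P(v)$.

(b) By \eqref{inj}, $P'$ is never empty on $B(g)$. So a ladder in $B(g)$ has height $0$ exactly when $P$ is empty at its last point. If both heights are positive, remove the last points, and use (a) and induction.
\end{proof}

For diagonal points $u=(y,z)$ and $v=(y',z')$, write $u\leadsto v$ if $y'\in S_1^2(y)$, $z'\in S_2^2(z)$, and $(y',z)$ satisfies $\nxt$. If both points lie in the box of a good point, then
\begin{equation}\label{pred}
u\leadsto v\quad\text{implies}\quad P'(v)=P'(y',z)=Q(y',z)=Q(u)=P(u).
\end{equation}

\begin{claim}\label{c:step}
Let $g$ be good, and let $u\in Z(g)$ be diagonal with $P(u)\neq\emptyset$. Then $u\leadsto v$ for some $v\in Z(g)$.
\end{claim}

\begin{proof}
Let $u=(y,z)$. We have $Q(u)\neq\emptyset$. Apply \eqref{down1} at $(g_1,z)$ if direction $1$ is symmetric, and at $u$ otherwise. In either case we obtain $y'\in S_1(g_1)\cap S_1^2(y)$ such that $(y',z)$ satisfies $\nxt$. Next apply \eqref{down2} at $(y',g_2)$ if direction $2$ is symmetric, and at $(y',z)$ otherwise. We obtain $z'\in S_2(g_2)\cap S_2^2(z)$ such that $(y',z')$ is diagonal.
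\end{proof}

\begin{claim}\label{c:rank}
For every $l<\omega$, every good $g$ and every diagonal $u\in Z(g)$, the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $u$ satisfies $\chi_l$;
\item[{\rm(ii)}] $u$ has a ladder of height $l$ in $Z(g)$;
\item[{\rm(iii)}] $u$ has a ladder of height $l$ in $B(g)$.
\end{itemize}
\end{claim}

\begin{proof}
We use induction on $l$, for all $g$ and $u$ at once. By Claim~\ref{c:near}(a), $u$ satisfies $\near$. So for $l=0$ each condition says that $P(u)=\emptyset$. Assume the claim for $l$, and consider $l+1$. Clearly (ii) implies (iii).

Suppose (iii), with a ladder $u_0,\dots,u_l,u$. Then $P(u)=P'(u_l)\neq\emptyset$, so Claim~\ref{c:step} gives $v\in Z(g)$ with $u\leadsto v$. By \eqref{pred} and Claim~\ref{c:unique}(a), $P(v)=P(u_l)$. Thus $u_0,\dots,u_{l-1},v$ is a ladder of height $l$ in $B(g)$. By the induction hypothesis, $v$ satisfies $\chi_l$ and has a ladder of height $l$ in $Z(g)$. This gives both (i) and (ii).

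Suppose (i). Then $u\leadsto v$ for some $v$ satisfying $\chi_l$. Take a good $g'$ for $v$ as in Claim~\ref{c:near}(b). In each direction $i$, we can go from $g$ to $u$ in one $S_i$-step, from $u$ to $v$ in two, from $v$ to $g'$ in one, and from $g'$ to any point of $Z(g')$ in one. Hence $v\in Z(g')\subseteq B(g)$. By the induction hypothesis for $g'$, the point $v$ has a ladder of height $l$ in $Z(g')$. By \eqref{pred}, adding $u$ to it gives a ladder of height $l+1$ in $B(g)$.
\end{proof}

Finally, the point $r=(r_1,r_2)$ is good. The first conjunct of \eqref{up} gives a diagonal $u_0\in Z(r)$ with $P(u_0)=\emptyset$. Suppose that a diagonal $u_l=(y,z)\in Z(r)$ has been found. The second conjunct gives $z'\in S_2(r_2)$ such that $(y,z')$ satisfies $\nxt$. The third gives $y'\in S_1(r_1)$ such that $u_{l+1}=(y',z')$ is diagonal. Then
\[
P(u_{l+1})=Q(u_{l+1})=Q(y,z')=P'(y,z')=P'(u_l).
\]
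So each $u_l$ has a ladder of height $l$ in $Z(r)$. By Claims~\ref{c:rank} and~\ref{c:unique}(b), $u_l$ satisfies $\chi_j$ if and only if $j=l$.
\end{proof}

By Lemmas~\ref{l:satlong} and~\ref{l:inflong}, we can apply Lemma~\ref{l:test} with $\Gamma_N=\{\chi_l:l<N\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If some factor is wild, then two of the other factors are wide, and Theorem~\ref{t:wild} applies. If two factors are long, then one of the others is wide, and Theorem~\ref{t:long} applies.

For the converse we combine the finite depth method of \cite{GS98} with the next lemma. The lemma is a version of the bounded cluster condition of \cite{SS}, and we include a proof for completeness.

\begin{lemma}\label{l:lt}
Let $\mathcal C$ be a class of frames with a common finite bound on the length of chains, and let $\Log\mathcal D$ be locally tabular. Then $\Log\{\F\x\G:\F\in\mathcal C,\ \G\in\mathcal D\}$ is locally tabular.
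\end{lemma}

\begin{proof}
Fix $k$. For a point $x$ of a frame in $\mathcal C$, let $h(x)$ be the greatest length of a chain starting at $x$. Let $\Theta_l$ be the set of $k$-theories of points $(x,w)$ with $h(x)\leq l$, in all models over the given products. It suffices to show that every $\Theta_l$ is finite. We have $\Theta_0=\emptyset$, so assume that $\Theta_l$ is finite.

Take a model over $\F\x\G$ and a point $x$ of $\F$ with $h(x)\leq l+1$. Enumerate the cluster $C$ of $x$ as $x=x_1,\dots,x_c$. Then $c\leq l+1$, and $h(x')\leq l$ for all $x'\in R^*(x)\setminus C$. Give each point $w$ of $\G$ a colour that specifies, for every $j\leq c$,
\begin{itemize}
\item which of $p_1,\dots,p_k$ are true at $(x_j,w)$, and
\item for each relation $R_a$ of $\F$, which members of $\Theta_l$ are theories of points $(x',w)$ with $x_jR_ax'$ and $x'\notin C$.
\end{itemize}
The colours come from a fixed finite set. With one new variable for each colour, we obtain a model $\mathfrak N$ over $\G$.

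For every formula $\alpha$ in $p_1,\dots,p_k$ and every $j\leq c$, we define a formula $\alpha^j$ that is true at $w$ in $\mathfrak N$ exactly when $\alpha$ is true at $(x_j,w)$. For a variable, take the disjunction of the appropriate colours. Let the translation commute with the Booleans and with the modalities of $\G$. For a modality $\Diamond_a$ of $\F$, let $(\Diamond_a\alpha)^j$ be the disjunction of
\begin{itemize}
\item the formulas $\alpha^{j'}$ with $x_jR_ax_{j'}$, and
\item the colours that specify, for $j$ and $R_a$, some theory containing $\alpha$.
\end{itemize}
This translation depends only on the isomorphism type of the enumerated cluster. So the $k$-theory of $(x,w)$ is determined by this type and by the theory of $w$ in $\mathfrak N$. There are finitely many possibilities for each, as $\Log\mathcal D$ is locally tabular.
\end{proof}

Observe that a product of finitely many frames with bounded chains again has bounded chains. Indeed, each projection of a chain becomes a chain when repetitions are deleted. Observe also that $\mathcal D$ may consist of a one-point frame with no relations. So any frame with bounded chains has a locally tabular logic.

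Now suppose that no factor is wild and at most one is long. Let a formula $\alpha$ be true at $(r_0,\dots,r_{n-1})$ in a model over $\F_0\x\cdots\x\F_{n-1}$, where $\F_i$ is a frame for $L_i$ with root $r_i$. Fix $d$ greater than the modal depth of $\alpha$.

Whenever $L_i$ is one of the logics \eqref{six}, we replace $\F_i$ by the tree of its paths that start at $r_i$ and have at most $d$ steps. Each path sees its one-step extensions. We add
\begin{itemize}
\item loops at the paths with $d$ steps, if $L_i=\lo D$;
\item loops at all paths, if $L_i$ is $\lo T$ or $\lo{KTB}$;
\item the converse of each edge, if $L_i$ is $\lo{KB}$, $\lo{KDB}$ or $\lo{KTB}$.
\end{itemize}
The result is a frame for $L_i$. The map sending a path to its last point satisfies the forth and back conditions at all paths with fewer than $d$ steps. So if we pull back the valuation along these maps, then $\alpha$ is true at the root of the new product frame $\F'$.

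If $L_i$ is not long, then the $i$th factor of $\F'$ has bounded chains. If $L_i$ is long and pretransitive, then this factor has a locally tabular logic, as $L_i$ is not wild. The remaining possibility is a symmetric tree of finite height, either with all loops or with none. Its logic is locally tabular too. To see this, define the type of a node in a $k$-variable model as its valuation together with the set of types of its children. Two nodes with the same sequence of types along their branches from the root are bisimilar, and there are finitely many such sequences.

By Lemma~\ref{l:lt}, $\Log\F'$ is locally tabular. Hence $\alpha$ is satisfiable in a finite frame for $\Log\F'$, and this is also a frame for $L_0\x\cdots\x L_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lt}]
The definitions of wide, long and wild logics each ask for a single frame. We show that, under the present hypotheses, such a frame can be obtained from a family of larger and larger ones.

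\begin{lemma}\label{l:single}
Let $L$ be a canonical pretransitive logic, or a Kripke complete extension of $\lo{K4}$.
\begin{itemize}
\item[{\rm(a)}] If $L$ is not tabular, then it is wide.
\item[{\rm(b)}] If $L$ does not have bounded chains, then it is long.
\item[{\rm(c)}] If $L$ is not locally tabular, then it is wild.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case 1: $L$ is canonical and pretransitive.}
Every $L$-consistent set of formulas is then satisfied at the root of some frame for $L$. Put $\pi_j=p_j\land\bigwedge_{i<j}\neg p_i$. These formulas are pairwise incompatible.

In (a), the rooted frames for $L$ have no finite bound on their size. So $\{\Diamond^*\pi_j:j<\omega\}$ is consistent, and a rooted frame satisfying it is infinite.

In (b), the set of all formulas $\Diamond^*(\pi_0\land\Diamond^*(\pi_1\land\dots\land\Diamond^*\pi_l)\cdots)$, for $l<\omega$, is consistent. A frame satisfying it has chains of every finite length.

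In (c), Malcev's criterion gives $k$ such that the algebras $\dia{\bar G}$, for $k$-tuples over rooted frames for $L$, have no finite bound on their size. Let $\delta_N$ be the disjunction of the formulas $\bigwedge_{i<j}\Diamond^*\neg(t_i\leftrightarrow t_j)$, over all $k$-terms $t_1,\dots,t_N$ of height at most $N$. If $|\dia{\bar G}|\geq N$, then a standard list shows that $\delta_1,\dots,\delta_N$ are true at the root under the valuation $\bar G$. So the set of all $\delta_N$ is consistent. In a rooted frame satisfying it, some $k$-tuple generates an infinite algebra.

\smallskip
\emph{Case 2: $L\supseteq\lo{K4}$ is of infinite depth.}
It suffices to find a rooted frame for $L$ of infinite depth, as this witnesses all three conclusions. We use the following fact about the canonical frame of $L$ in finitely many variables \cite[Chs.~8 and~10]{CZ}. For each $d\geq1$, the points of depth at most $d$ form a finite generated subframe that validates $L$, and every other point sees a point of depth $d$.

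Since $L$ is not locally tabular, one of these canonical frames is infinite, and so it has points of every finite depth. By K\"onig's lemma, there are points $w_1,w_2,\dots$ such that $w_d$ has depth $d$ and $w_{d+1}Rw_d$. Let $\G$ be the subframe that they generate. It validates $L$. Add a new root $r$ that sees all of $\G$, and make $r$ reflexive if and only if infinitely many $w_d$ are reflexive.

Suppose that a formula $\alpha$ is true at $r$ under some valuation. Every point of $\G$ is strictly above all but finitely many $w_d$. So we can choose $d$ such that
\begin{itemize}
\item $w_d$ is reflexive if and only if $r$ is, and
\item each subformula of $\alpha$ that is true somewhere in $\G$ is true strictly above $w_d$.
\end{itemize}
In the subframe generated by $w_d$, give all points in the cluster of $w_d$ the valuation of $r$. By induction on subformulas, these points agree with $r$ on $\alpha$. Thus $\alpha$ is satisfiable in a frame for $L$. It follows that the extended frame validates $L$.

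\smallskip
\emph{Case 3: $L\supseteq\lo{K4}$ is of finite depth.}
Now $L$ is locally tabular, so (c) is vacuous. Let $\sim$ be agreement on all variable-free formulas. It has finitely many classes, each of them definable, and so it is a bisimulation on every frame for $L$. Therefore, identifying the $\sim$-equivalent points of a generated subframe is a p-morphism, and it leaves that subframe with a bounded number of points.

Suppose first that the frames for $L$ have arbitrarily large clusters. Take the subframe generated by a large cluster, and factor the part strictly above this cluster by $\sim$. Since clusters can also be shrunk by p-morphisms, there is one finite, possibly empty, frame $\mathfrak H$ with the following property: for every finite $M\geq 1$, a cluster of $M$ reflexive points placed below $\mathfrak H$ gives a frame for $L$. The same then holds for $M=\omega$. Indeed, in a model with finitely many variables we may identify the points of the root cluster that have the same valuation. This proves (a) and (b).

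Suppose next that the size of clusters is bounded. Then (b) is vacuous. If $L$ is not tabular, let $d$ be least such that the finite rooted frames for $L$ of depth $d$ have unbounded size. In these frames, the points outside the root cluster generate subframes of bounded size. So the number of clusters immediately above the root cluster is unbounded. Collapse each cluster to a point. For any $M$, one of the resulting frames has $M$ immediate successors of the root that agree on reflexivity, and on the set of $\sim$-classes occurring strictly above them. All other points except the root form a generated subframe, which we factor by $\sim$.

We obtain a frame for $L$ that consists of a root, a part $\mathfrak H$ of bounded size, and $M$ copies of one point. The copies see the same subset of $\mathfrak H$, and no other point except the root sees them. There are finitely many such patterns, so one of them occurs for arbitrarily large $M$. Identifying copies is a p-morphism. As before, it follows that the frame with $\omega$ copies validates $L$. This proves (a).
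\end{proof}

By Lemma~\ref{l:single}(a), three of the factors are wide. So (i) implies (iii), by Theorem~\ref{t:main} and Lemma~\ref{l:single}(b),(c). Lemma~\ref{l:lt} and the observation after it show that (iii) implies (ii). Finally, (ii) implies (i) for every logic.
\end{proof}

\section{Discussion and open problems}\label{disc}

We have seen that, once three factors are wide, the fmp of a product depends on simple properties of the separate factors. We end with some remarks on the limits of this result.

\smallskip
(I) Three wide factors are needed. The logic $\lo{K4}\x\lo{S5}$ has the fmp \cite{GS98}, although both factors are long and one is wild. The same is true after adding a third factor determined by a single point. On the other hand, $\lo{S4.3}\x\lo{S5}$ lacks the fmp \cite{Ku17}. So our three properties do not suffice for a classification in dimension two. The implication from right to left in Theorem~\ref{t:main} does hold in every dimension, as its proof makes no use of wide factors.

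\smallskip
(II) Theorem~\ref{t:lt} does not extend to all Kripke complete pretransitive factors. Let $L$ be the bimodal logic of finite directed cycles, with a modality $\Box_s$ for the successor function and a universal modality $\Box_u$. It contains the induction axiom
\[
p\land\Box_u(p\to\Box_sp)\to\Box_up.
\]
So in a rooted frame for $L$ each point can be reached from its own successor, and the frame is a finite cycle. Hence $L\x L\x L$ has the fmp. But $L$ is not locally tabular, since the formulas $\Box_s^jp$ are pairwise non-equivalent. This is why the conditions in Theorem~\ref{t:main} refer to single rooted frames.

\smallskip
(III) Theorems~\ref{t:wild} and~\ref{t:long} allow arbitrary wide factors, but the classification covers only six logics that are not pretransitive. Can it be extended to all Horn axiomatisable factors, or to all canonical ones? In every positive case of Theorem~\ref{t:main}, the product is determined by product frames whose logics are locally tabular. Is this true of every product of three wide logics that has the fmp?

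\end{document}
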